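\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{result}{Result}

\begin{document}
\title{Smooth CR functions on subanalytic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tr\'epreau's extension theorem fails on singular hypersurfaces for CR functions of any finite smoothness. It is shown that it holds for CR functions that are infinitely differentiable in the sense of Whitney. If a subanalytic hypersurface $M\subset\C^n$ contains no complex hypersurface, then at each of its points either all CR functions extend holomorphically to one side, or all Whitney CR functions extend to a full neighbourhood. No condition is imposed on the singularities. In the opposite direction, an irreducible complex hypersurface that divides $M$ gives rise to a non-extendable Whitney CR function. As a consequence, the points where such functions exist and the non-minimal points have the same closure.
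\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Main Results}

In this paper we study holomorphic extension of infinitely differentiable CR functions from the subanalytic hypersurfaces of Chakrabarti and Shafikov \cite{CS2}. Such a hypersurface $M\subset\C^n$, $n\ge2$, is a subanalytic set which cuts every small ball $\Omega$ centred at a point $p\in M$ into exactly two sides $\Omega^\pm$. It is \emph{minimal} at $p$ if it contains no germ of a complex hypersurface through $p$. A germ of a CR function at $p$ is \emph{non-extendable} if it is not the boundary value of a holomorphic function from either side.

By Tr\'epreau's theorem \cite{Tr}, a smooth hypersurface has no non-extendable germs at a minimal point. Chirka \cite{Ch} extended this to continuous graphs. Hypersurfaces that are not graphs behave differently. Theorem~2 of \cite{CS2} produces, for each finite $m$, a non-extendable CR function of class $\mathcal C^m$ in two situations: when a complex hypersurface contained in $M$ divides $M$ at $p$, and when $M$ has proper two-sided support by complex hypersurfaces. The second situation can occur even if $M$ is minimal at every point. The extension theorems known to us at non-graph points concern special families, namely quadratic cones \cite{CS1}, the examples in \cite[Theorem~3]{CS2}, and certain hypersurfaces fibred by closed curves \cite{SS}. In \cite[\S4.2]{CS2} it is asked when non-extendable CR functions of class $\mathcal C^\infty$ exist.

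We call $f$ a \emph{Whitney CR function} if $f=\tilde f|_M$, where $\tilde f\in\mathcal C^\infty(\C^n)$ and $\db\tilde f$ vanishes to infinite order on $M$. Such a function is a CR function of class $\mathcal C^\infty$ in the sense of \cite{CS2}. The converse holds on smooth hypersurfaces and on a large class of singular real analytic ones (Proposition~\ref{p:compare}). We denote by $\cA(\Omega^\pm)$ the algebra of holomorphic functions on $\Omega^\pm$ that are restrictions of functions in $\mathcal C^\infty(\C^n)$. Our main result is the following.

\begin{theorem}\label{t:ext}
Let $M\subset\C^n$ be a subanalytic hypersurface which contains no germ of a complex hypersurface, and let $\Omega$ be a small ball centred at $p\in M$. Then there is a neighbourhood $V$ of $p$ such that either all functions in $\cO(\Omega^+)$, or all functions in $\cA(\Omega^-)$, extend holomorphically to $V$. Consequently, at least one of the following holds.
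\begin{enumerate}
\item[(i)] There is a side to which every germ of a CR function at $p$ extends.
\item[(ii)] Every germ of a Whitney CR function at $p$ extends holomorphically to a full neighbourhood of $p$.
\end{enumerate}
\end{theorem}

In particular, Whitney CR germs always extend to one fixed side. Moreover, if $M$ as in the theorem carries one non-extendable CR germ at $p$, then all Whitney CR germs extend to both sides. So on these hypersurfaces two-sided support, the obstruction in every class $\mathcal C^m$, forces extension in the Whitney class.

The next theorem goes in the opposite direction. Case (1) improves \cite[Theorem~2(1)]{CS2} from $\mathcal C^m$ to $\mathcal C^\infty$ when the complex hypersurface is irreducible.

\begin{theorem}\label{t:non}
Let $M$ be a subanalytic hypersurface and $p\in M$. Suppose that there is a holomorphic function $\phi$ near $p$, with $\phi(p)=0$, which has a holomorphic logarithm on each of $\Omega^+$ and $\Omega^-$. Then there is a non-extendable Whitney CR germ at $p$. Such a $\phi$ exists in each of the following cases.
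\begin{enumerate}
\item An irreducible germ at $p$ of a complex hypersurface $Z\subset M$ divides $M$ locally into more than one component.
\item $M$ is non-minimal at $p$ and $H^1(\Omega^\pm,\R)=0$. The last condition holds if $M$ is a topological manifold near $p$.
\end{enumerate}
\end{theorem}

Together the two theorems give necessary and sufficient conditions.

\begin{theorem}\label{t:iff}
Let $M$ be a subanalytic hypersurface in $\C^n$.
\begin{enumerate}
\item[(i)] The set of points at which there is a non-extendable Whitney CR germ and the set of non-minimal points have the same closure in $M$. In particular, Whitney CR functions extend to one side at every point if and only if $M$ is minimal at every point.
\item[(ii)] Let $M$ be a real analytic set near $p$. If $M$ is minimal at $p$, then the conclusions of Theorem~\ref{t:ext} hold at $p$. If $H^1(\Omega^\pm,\R)=0$, then a non-extendable Whitney CR germ exists at $p$ if and only if $M$ is non-minimal at $p$.
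\end{enumerate}
\end{theorem}

The examples in \S\ref{s:ex} show that the Whitney class cannot be replaced by any $\mathcal C^m$ in Theorem~\ref{t:ext}. They also show that irreducibility is needed in Theorem~\ref{t:non}(1), and that closures are needed in Theorem~\ref{t:iff}(i).

Two questions are not settled here. We expect the existence of $\phi$ in Theorem~\ref{t:non} to be necessary at every point. Beyond the cases covered by Theorem~\ref{t:iff}, we verify this only for quadratic cones. Also, outside the scope of Proposition~\ref{p:compare}, we do not know whether Theorem~\ref{t:ext} holds for all CR functions that are merely restrictions of smooth functions.

That infinite smoothness can force extension was observed by Sibony \cite[p.~220]{Si} for the Hartogs triangle, and by Chakrabarti \cite{Ca} for Reinhardt domains. In general there is no symmetry, and there need be no complex curve through $p$ in either side. Our proof removes the strata of $M$ one at a time. Its main step solves a $\db$-equation with flat data coming from one side on the envelope of holomorphy of the other side. The dual use of $L^2$ estimates to control supports goes back to Andreotti and Vesentini \cite{AV} and H\"ormander. The iteration in \S\ref{s:quant} is modelled on Domar's method \cite{Do}.

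\section{Subanalytic sets and hypersurfaces}

\subsection{Definitions}
We use the definitions of \cite{CS2}. A subanalytic hypersurface is a locally closed subanalytic set $M$ each of whose points has arbitrarily small connected neighbourhoods that $M$ divides into exactly two components, with $M$ as their common boundary. By the local conic structure of subanalytic sets, every small ball centred at the point is such a neighbourhood. In particular, each side is locally connected at every point of $M$.

Throughout, $\Omega$ is such a ball centred at $p$, of radius at most $1$, and $\Omega_0$ is the concentric ball of one quarter the radius. We write $B(z,t)$ for balls and $d(z,Y)$ for distances, with $d(z,\emptyset)=1$. The letters $c$ and $C$ denote positive constants.

\subsection{Properties}
We use the standard tameness properties of bounded subanalytic sets \cite{BM,DM}. A set or function defined from them by a first-order formula with bounded variables is subanalytic. The connected components of the members of a subanalytic family form a subanalytic family. A subanalytic function on a manifold is continuous off a nowhere dense set. A positive subanalytic function of one variable $s>0$ is at least $s^N$ for small $s$ and some $N$.

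\begin{result}[Paw\l ucki \cite{Pa}]
Let $\Gamma$ be a subanalytic real analytic submanifold of dimension $k$. Outside a closed subanalytic set of dimension at most $k-2$, every point of $\overline\Gamma\setminus\Gamma$ has a neighbourhood in which $\Gamma$ has finitely many components, the closure of each being a $\mathcal C^1$ manifold with boundary.
\end{result}

Let $S\subset M$ be a subanalytic manifold of dimension $2n-2$. By this result, off a subanalytic subset of $S$ of smaller dimension, $M$ is locally a union of $\mathcal C^1$ manifolds with boundary $S$, disjoint outside $S$. There are exactly two of them, since $M$ has two sides. We then say that $M$ \emph{has two sheets along} $S$.

\begin{lemma}\label{l:conn}
There is $a\ge1$ such that, for all $q\in M\cap\overline{\Omega_0}$ and all small $\eta$, the set $\Omega^\pm\cap B(q,\eta^a)$ lies in a single component of $\Omega^\pm\cap B(q,\eta)$.
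\end{lemma}

\begin{proof}
Let $s(\eta)$ be the supremum of those $s\le\eta$ for which the assertion holds, for all $q$, with $s$ in place of $\eta^a$. The function $s$ is subanalytic. It is positive by local connectedness and compactness.
\end{proof}

We write $z=(z',z'')\in\C^2\times\C^{n-2}$, and call the sets $z''=\mathrm{const}$ \emph{slices}.

\begin{lemma}\label{l:strat}
Suppose that $M$ contains no germ of a complex hypersurface, and let $Y\subset M$ be a compact subanalytic set of dimension $k$. There is a compact subanalytic set $Y'\subset Y$ of smaller dimension such that $S=Y\setminus Y'$ is a real analytic manifold of dimension $k$ with the following properties.
\begin{enumerate}
\item If $k=2n-1$, then $M$ coincides with $S$ near $S$, and its Levi form is nonzero at each point of $S$. If $k=2n-2$, then no tangent space of $S$ is complex, and $M$ has two sheets along $S$.
\item There are $c_1,N_1>0$ with this property. For $q\in S$ and $0<t\le c_1d(q,Y')^{N_1}$, there are unitary coordinates centred at $q$ and a holomorphic polynomial $w(z')$ of degree at most two, with $w(0)=0$ and coefficients of modulus at most $1$, such that
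\begin{equation}\label{e:peak}
\Re w(z')\le |z''|-t|z'|^2\qquad\text{for } z\in Y\cap B(q,t).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
A Levi-flat piece of $M$ would contain complex hypersurfaces. A piece of dimension $2n-2$ with complex tangent spaces would be one. Hence (1) holds off a subanalytic set of smaller dimension.

Let $q$ be a $k$-dimensional regular point of $Y$ at which (1) holds. Near $q$, the set $Y$ lies in a smooth real hypersurface $H$ whose Levi form at $q$ is nonzero. This is clear for $k=2n-1$. Otherwise let $\varrho_1,\varrho_2,\dots$ be defining functions of $Y$. Since $T_qY$ contains no complex hyperplane, some $\partial\varrho_j$ is nonzero on $\ker\partial\varrho_1$. We can then take $H=\{\varrho_1+K\sum_{j\ge2}\varrho_j^2=0\}$ with $K$ large.

Let the $z'$-plane be spanned by the complex normal of $H$ and a complex tangent vector on which the Levi form is nonzero. Then $H\cap\{z''=0\}$ is strictly pseudoconvex near $q$, and its Levi polynomial $w$ satisfies $\Re w\le-c|z'|^2$ on it. By transversality, $\Re w\le C|z''|-c|z'|^2$ on $H$ near $q$. After multiplying $w$ by a small constant we obtain \eqref{e:peak} for small $t$.

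Let $\tau(q)$ be the supremum of those $t\le1$ for which \eqref{e:peak} can be achieved. This function is subanalytic. We enlarge $Y'$ so that $\tau$ is continuous and positive on $S$. Then $\min\{\tau(q):d(q,Y')\ge s\}$ is a positive subanalytic function of $s$, and (2) follows.
\end{proof}

\section{Whitney CR functions}

\subsection{Jump formula}\label{s:jump}
Every CR function $f$ near $p$ is, on the regular part of $M$, the difference of the boundary values of functions $F^\pm\in\cO(\Omega^\pm)$, if $\Omega$ is small \cite[\S3.4]{CS2}. If one of $F^\pm$ extends to a neighbourhood of $p$, then $f$ extends to the opposite side.

For a Whitney CR function one can take $F^\pm\in\cA(\Omega^\pm)$. Indeed, the form equal to $\db\tilde f$ on the positive side and to zero elsewhere is smooth and closed. It therefore equals $\db g$ for a smooth $g$ on a ball containing $\overline\Omega$. Put $F^+=\tilde f-g$ and $F^-=-g$. Conversely, boundary values of functions in $\cA(\Omega^\pm)$ are clearly Whitney CR functions.

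\subsection{Comparison with CR functions of class $\mathcal C^\infty$}

\begin{prop}\label{p:compare}
Suppose that near $p$ the subanalytic hypersurface $M$ is the zero set of a real-valued real analytic function $\rho$. Suppose that the complexifications of $\rho,\rho_{\bar z_1},\dots,\rho_{\bar z_n}$ define a set of codimension at least three in $\C^{2n}$. Then every $f\in\mathcal C^\infty(\C^n)$ which is CR on $M$ is a Whitney CR function near $p$.
\end{prop}

The hypothesis holds, for instance, if $n\ge3$ and the complexification of $\rho$ has an isolated critical point.

\begin{proof}
The complex hypersurface $\{\rho=0\}\subset\C^{2n}$ is reduced and regular in codimension one. It is therefore normal, and so locally irreducible. Since $M$ has pure dimension $2n-1$, the function $\rho$ generates the ideal of $M$ at each point. By \cite[Ch.~VI, Theorem~3.10]{Ma}, every smooth function vanishing on $M$ is a smooth multiple of $\rho$.

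The $\rho_{\bar z_j}$ generate an ideal of depth at least two modulo $\rho$. By the de Rham--Saito lemma \cite{Sa}, a real analytic $(0,1)$-form $\alpha$ with $\db\rho\wedge\alpha\equiv0$ modulo $\rho$ is a multiple of $\db\rho$ modulo $\rho$. The same holds for smooth forms, because smooth germs are flat over analytic germs \cite[Ch.~VI]{Ma}.

Put $f_0=f$, and suppose that $\db f_j=\rho^j\alpha$ with $\alpha$ smooth. Then $\db\rho\wedge\alpha\equiv0$ modulo $\rho$. For $j=0$ this is the CR condition, and for $j>0$ it follows by applying $\db$. Hence $\alpha\equiv\lambda\db\rho$, and $f_{j+1}=f_j-\lambda\rho^{j+1}/(j+1)$ satisfies $\db f_{j+1}\equiv0$ modulo $\rho^{j+1}$. Summing the corrections with cut-offs in $\rho$, as in Borel's lemma, gives $\tilde f$.
\end{proof}

\section{Non-extendable CR functions: Proof of Theorem~\ref{t:non}}

\subsection{The construction}
We adapt the classical flat function $\exp(-\phi^{-\epsilon})$. Shrink $\Omega$ so that $\phi$ is holomorphic near $\overline\Omega$. Put $Z=\{\phi=0\}\subset M$, and let $\ell^\pm$ be the given logarithms. The preimage in $\Omega^\pm$ of a closed quadrant has finitely many components, and on each of them $\Im\ell^\pm$ varies by at most $\pi/2$. Hence $\Im\ell^\pm$ is bounded.

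For $z\notin Z$ we have $|\phi/\phi(z)-1|<1/2$ on $B(z,c|\phi(z)|)$. By Lemma~\ref{l:conn}, if $z$ is near $p$, a single branch of $\log\phi$ on this ball agrees with $\ell^\pm$ on all of $\Omega^\pm\cap B(z,|\phi(z)|^{a+1})$. So near $p$ the function $\ell^\pm$ extends holomorphically, with bounded imaginary part, to the open set
\[
\{z: d(z,\Omega^\pm)<|\phi(z)|^{a+1}\}.
\]
Choose an irrational $\epsilon>0$ with $\epsilon|\Im\ell^\pm|\le\pi/3$ on this set.

The closed subanalytic sets $\overline{\Omega^\pm}$ and $\{d(\cdot,\Omega^\pm)\ge|\phi|^{a+1}/2\}$ meet in $Z$. The cut-off lemma of \cite[\S4.1]{CS2} gives a function $\chi^\pm$, smooth off $Z$, which equals $1$ on the first set and $0$ on the second, and each of whose derivatives is bounded by a negative power of $d(\cdot,Z)$. Put
\[
g^\pm=\chi^\pm\exp\bigl(-e^{-\epsilon\ell^\pm}\bigr)\quad\text{off }Z,\qquad g^\pm=0\quad\text{on }Z.
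\]
Each derivative of $g^\pm$ is bounded by $\exp(-|\phi|^{-\epsilon}/2)$ times a negative power of $|\phi|$. Thus $g^\pm$ is smooth near $p$ and holomorphic on $\Omega^\pm$. Hence $f=(g^+-g^-)|_M$ is a Whitney CR function.

Suppose that $f$ is the boundary value of a holomorphic function $H$ on $\Omega^+\cap V$, where $V$ is a small ball centred at $p$. Then $g^+-H$ and $g^-$ have the same boundary values on the regular part of $M$. They glue to a holomorphic function on $V\setminus M^{\rm sing}$, which is a single-valued continuation of $\exp(-\phi^{-\epsilon})$. Since $M^{\rm sing}$ has codimension at least two, this domain is connected, and it contains a small loop around $Z$. Along that loop $\phi^{-\epsilon}$ is multiplied by a constant different from $1$. This is a contradiction. The other side is treated in the same way.

\subsection{Existence of the logarithms}
In case (1), let $\phi$ be an irreducible defining function of $Z$, and let $M_1,M_2$ be two components of $(M\cap\Omega)\setminus Z$. Orient $M$ as the boundary of $\Omega^+$. Then $[M_1]$ is a locally finite subanalytic chain in $\Omega$ whose boundary is a cycle supported in $Z$. Since $Z$ is irreducible, this boundary equals $k[Z]$ for an integer $k$. The intersection number of a loop in $\Omega\setminus Z$ with $[M_1]$ is therefore $\pm k$ times the winding number of $\phi$ along the loop.

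As both sides are connected, there is a loop which crosses $M$ exactly twice, once through $M_1$ and once through $M_2$. Hence $k\ne0$. Loops in $\Omega^\pm$ miss $M_1$, so $\phi$ has winding number zero along them. Thus the logarithms exist.

In case (2), let $\phi$ define a complex hypersurface in $M$ through $p$. Then $d\phi/\phi$ is exact on $\Omega^\pm$. Finally, if $M$ is a topological manifold near $p$, its link has the homology of $S^{2n-2}$, and $H^1(\Omega^\pm,\R)=0$ by Alexander duality. \qed

\section{Holomorphic extension: Proof of Theorems~\ref{t:ext} and~\ref{t:iff}}

\subsection{Preliminaries}\label{s:prel}
For $z\in\Omega$, let $r^+(z)\ge0$ be the supremum of the radii of the balls $B=B(z,t)\subset\Omega$ such that every $F\in\cO(\Omega^+)$ agrees on $B\cap\Omega^+$ with a function holomorphic in $B$. This condition is vacuous if $B$ misses $\Omega^+$. Define $r^-(z)$ in the same way, using $\cA(\Omega^-)$ and $\Omega^-$. Put
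\[
r=\max(r^+,r^-),\qquad X=\{r=0\}.
\]
The functions $r^\pm$ are $1$-Lipschitz, and $d(\cdot,M)\le r^\pm\le1$ on $\Omega_0$. The first assertion of Theorem~\ref{t:ext} says that $r(p)>0$.

The following lemma is the heart of the proof. Its proof is given in \S\ref{s:key}.

\begin{lemma}\label{l:key}
Let $q\in M\cap\Omega_0$, and take unitary coordinates centred at $q$. Let $G=\{|z'|<t_1,\ |z''|<t_2\}\subset\Omega_0$, and let $D\subset G$ be an open set on which $|z'|\le t_3$, where $t_3<t_1$. Let $\psi:G\to[-\infty,\infty)$ be plurisubharmonic on slices, with $e^\psi$ Lipschitz, and suppose that
\begin{equation}\label{e:bdry}
4e^\psi\le r\qquad\text{on }G\cap\partial D.
\end{equation}
Assume that one of the following holds.
\begin{enumerate}
\item[(a)] $\inf_G r>0$.
\item[(b)] There are real analytic coordinates $(\zeta_1,\zeta_2,z'')$ near $\overline G$, centred at $q$, with $\zeta_1,\zeta_2$ holomorphic in $z'$, such that $r\ge c(|\zeta_1|+|\Im\zeta_2|)^N$ on $G$.
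\end{enumerate}
If $\eta\le\eta_0$, $B(q,\eta)\subset D$ and $e^\psi\ge3\eta$ on $B(q,\eta)$, then $r(q)\ge\eta^b$. Here $b=a(a+1)$, with $a$ as in Lemma~\ref{l:conn}. The constant $\eta_0>0$ depends only on $M$ and $\Omega$ in case \textup{(a)}, and also on the coordinates in case \textup{(b)}.
\end{lemma}

We need two further extension results. The first is the classical theorem of Hartogs and Levi. Suppose that $\varrho$ is smooth, $\varrho(q)=0$, $d\varrho(q)\ne0$, and that the Levi form of $\varrho$ at $q$ has a positive eigenvalue on the complex tangent space. Then functions holomorphic in $\{\varrho>0\}$ near $q$ extend across $q$. The second is the following.

\begin{result}[Chirka \cite{Ch}]
Let $\Gamma$ be the graph of a continuous real function over a domain in $\C^{n-1}\times\R$, and suppose that $\Gamma$ contains no germ of a complex hypersurface at $q\in\Gamma$. Then there is a side of $\Gamma$ such that every function holomorphic on that side near $q$ extends to a neighbourhood of $q$.
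\end{result}

In both results, by Baire's theorem, the neighbourhood depends only on the domain of the function.

From now until \S\ref{s:end} we assume that $M$ contains no germ of a complex hypersurface. Let $Y\subset M$ be a compact subanalytic set containing $p$ such that, for some integer $N\ge1$,
\begin{equation}\label{e:ind}
r\ge c\,d(\cdot,Y)^N\qquad\text{near }p.
\end{equation}
In particular, $X\subset Y$ near $p$. Let $k$, $Y'$ and $S$ be as in Lemma~\ref{l:strat}.

\subsection{Removal of a stratum}

\begin{prop}\label{p:qual}
If $q\in S$ is sufficiently close to $p$, then $r(q)>0$.
\end{prop}

\begin{proof}
If $k=2n-1$, this is the Hartogs--Levi theorem.

Let $k=2n-2$, and let $\nu_1,\nu_2\in\C^n/T_qS\cong\R^2$ be the inward directions of the two sheets. If they are opposite, then $M$ is a continuous graph near $q$, and Chirka's theorem applies. Otherwise, choose defining functions $\varrho_1,\varrho_2$ of $S$ with $d\varrho_1(\nu_j)<0$ for $j=1,2$. Then $\varrho_1\le-c|\varrho_2|$ on $M$ near $q$. For any $K$, the function $\varrho=\varrho_1+K\varrho_2^2$ is therefore non-positive on $M$ near $q$, so that $\{\varrho>0\}$ lies locally in one side. Since $T_qS$ is not complex, the Levi form of $\varrho$ has a positive eigenvalue for large $K$. The Hartogs--Levi theorem and local connectedness of that side give $r(q)>0$.

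Let $k\le2n-3$. Near $q$, enlarge $S$ to a real analytic manifold $\Sigma$ of codimension three. Choose unitary coordinates such that the plane $z''=0$ is transversal to $\Sigma$. The slices then meet $\Sigma$ in real analytic curves $x\mapsto\gamma(x,z'')\in\C^2$, with $\gamma(0,0)=0$. Choose $e\in\C^2$ linearly independent of $\gamma_x(0,0)$ over $\C$, and define $\zeta=(\zeta_1,\zeta_2)$ by
\[
z'=\gamma(\zeta_2,z'')+\zeta_1e .
\]
Then $\Sigma=\{\zeta_1=\Im\zeta_2=0\}$, and \eqref{e:ind} gives hypothesis (b) of Lemma~\ref{l:key} on a small $G$.

Put $D=\{z\in G:|\zeta|<s\}$, with $s$ and $t_2$ so small that $|z'|\le t_1/2$ on $D$. On $G\cap\partial D$ we have
\[
s^2-\zeta_2^2=|\zeta_1|^2-2i\zeta_2\Im\zeta_2 .
\]
Hence $\psi=N\log|s^2-\zeta_2^2|-C$ satisfies \eqref{e:bdry} for large $C$. Since $e^{\psi(q)}>0$, the lemma applies for small $\eta$.
\end{proof}

\subsection{A \L ojasiewicz inequality for the radius of extension}\label{s:quant}

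\begin{prop}\label{p:quant}
If $p\in Y'$, then \eqref{e:ind} holds with $Y'$ in place of $Y$, for other constants $c$ and $N$.
\end{prop}

\begin{proof}
All points considered are close to $p$. Put $m=\log(1/r)\ge0$. By Proposition~\ref{p:qual} and \eqref{e:ind}, $m$ is finite and continuous off $Y'$. If $y\in Y$ is a nearest point to $z$, then
\begin{equation}\label{e:near}
m(z)\le Nm(y)+C .
\end{equation}
This follows from the Lipschitz property if $|z-y|\le r(y)/2$, and from \eqref{e:ind} otherwise.

We claim that, after decreasing $c_1$ and increasing $N_1$,
\begin{equation}\label{e:half}
m(q)\le\tfrac12\sup_{Y\cap B(q,2t)}m+C\log\frac1t
\qquad\text{for }q\in S,\ 0<t\le c_1d(q,Y')^{N_1}.
\end{equation}
We may assume that $t$ is as small as we need, and that $\overline{B(q,2t)}$ misses $Y'$. Take the coordinates and the polynomial $w$ of Lemma~\ref{l:strat}. Put $\epsilon=1/(42bN)$ and
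\[
G=\{|z'|<t/2,\ |z''|<t^4\},\qquad D=\{z\in G:|z'|<t/4,\ \Re w<\epsilon t^3\}.
\]
Then $\mu=\sup_Gm$ is finite, so hypothesis (a) of Lemma~\ref{l:key} holds. Let
\[
\psi=20\mu\,(t^{-3}\Re w-\epsilon)+(4N+1)\log t .
\]

To check \eqref{e:bdry}, let $z\in G\cap\partial D$. If $d(z,Y)>t^4$, then $r(z)\ge ct^{4N}$, while $e^{\psi(z)}\le t^{4N+1}$. If $d(z,Y)\le t^4$, then \eqref{e:peak} gives $\Re w\le Ct^4-t|z'|^2$. This rules out $\Re w=\epsilon t^3$. Hence $|z'|=t/4$ and $\Re w\le-t^3/20$, so that $e^{\psi(z)}\le te^{-\mu}\le t\,r(z)$. In both cases \eqref{e:bdry} holds for small $t$.

Take $\eta=t^{4N+5}e^{-21\epsilon\mu}$. Then $B(q,\eta)\subset D$. Since $\mu e^{-21\epsilon\mu}$ is bounded, we have $20\mu t^{-3}|w|\le1$ on this ball, and therefore $e^\psi\ge3\eta$ there. Lemma~\ref{l:key} gives
\[
m(q)\le21b\epsilon\mu+C\log(1/t).
\]
Together with \eqref{e:near}, this proves \eqref{e:half}.

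Now fix $q\in S$, and put $t_j=2^{-j}c_2d(q,Y')^{N_1}$. Here $c_2$ is so small that \eqref{e:half} applies at every point of $Y\cap\overline{B(q,4t_0)}$ for all $t\le t_0$. Let $s_j$ be the maximum of $m$ over the points of $Y$ within distance $2(t_0+\dots+t_{j-1})$ of $q$. The sequence $s_j$ is bounded, and $s_j\le s_{j+1}/2+C\log(1/t_j)$. Therefore
\[
m(q)=s_0\le C\sum_{j\ge0}2^{-j}\log\frac1{t_j}\le C\log\frac1{d(q,Y')}+C .
\]
Finally, let $z\notin Y'$, and let $y\in Y$ be a nearest point. If $|z-y|\ge d(z,Y')/2$, the required bound follows from \eqref{e:ind}. Otherwise $d(y,Y')\ge d(z,Y')/2$, and it follows from \eqref{e:near} and the last estimate.
\end{proof}

\subsection{Conclusion of the proofs}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{t:ext}]
Inequality \eqref{e:ind} holds for $Y=M\cap\overline{\Omega_0}$. As long as $p\in Y'$, Proposition~\ref{p:quant} lets us replace $Y$ by $Y'$, which has smaller dimension. After finitely many steps $p\in S$, and then $r(p)>0$ by Proposition~\ref{p:qual}. This is the first assertion.

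If there is a side from which all holomorphic germs extend across $p$, then (i) follows from the jump formula. Otherwise, apply the first assertion with both labellings of the sides. It shows that, for every small $\Omega$, all functions in $\cA(\Omega^+)$ and in $\cA(\Omega^-)$ extend across $p$. By \S\ref{s:jump}, this gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iff}]
By Theorem~\ref{t:ext}, non-extendable Whitney CR germs occur only in the closure of the set of non-minimal points. Conversely, let $Z\subset M$ be a germ of a complex hypersurface. At a dense set of its points, $Z$ is smooth and $M$ has two sheets along $Z$. Theorem~\ref{t:non}(1) applies at these points. This proves (i).

In a real analytic set, the points through which there passes a complex germ of dimension $n-1$ contained in the set form a closed subset \cite[Theorem~1.1]{ARS}. So minimality at $p$ implies minimality near $p$. Part (ii) now follows from Theorem~\ref{t:ext} and Theorem~\ref{t:non}(2).
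\end{proof}

\subsection{Proof of Lemma~\ref{l:key}}\label{s:key}
Let $\pi:R\to\C^n$ be the envelope of holomorphy of $\Omega^+$. It is a Stein Riemann domain, possibly with infinitely many sheets. For $x\in R$, let $\delta(x)$ be the radius of the largest ball centred at $\pi(x)$ that lifts through $x$. Then $\delta$ is locally $1$-Lipschitz, and $u=-\log\delta$ is plurisubharmonic. Put
\[
U^\pm=\{z\in\Omega_0: d(z,\Omega^\pm)<r^\pm(z)/2\},\qquad W=\Omega_0\setminus U^- .
\]
For $z\in U^+$, the functions in $\cO(\Omega^+)$ extend uniquely to $B(z,r^+(z))$. Hence the inclusion of $\Omega^+\cap\Omega_0$ in $R$ extends to a holomorphic section $\sigma:U^+\to R$ with $\delta\circ\sigma\ge r^+$.

A point $z\in W$ lies in $\overline{\Omega^+}$ and satisfies $r^-(z)\le2d(z,M)\le2r^+(z)$. It follows that $U^+\cup U^-=\Omega_0\setminus X$, and that
\begin{equation}\label{e:delta}
\delta\circ\sigma\ge\max\bigl(d(\cdot,M),\,r/2\bigr)\qquad\text{on }W\setminus X\subset U^+ .
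\end{equation}
The set $W^*=\sigma(W\setminus X)$ is closed in $\pi^{-1}(\Omega_0)$. Indeed, suppose that $\sigma(z_j)\to x$ with $z_j\in W\setminus X$. The local section through $x$ agrees with $\sigma$ on open subsets of $\Omega^+$ arbitrarily close to $z=\pi(x)$. By local connectedness it agrees with $\sigma$ on $\Omega^+$ near $z$. Thus $r^+(z)>0$ and $x=\sigma(z)$.

Fix $F\in\cA(\Omega^-)$.

\medskip
\emph{Step 1: a flat form.} Let $F_0\in\mathcal C^\infty(\C^n)$ extend $F$, and write $d=d(\cdot,\Omega^-)$. The extensions of $F$ to the balls $B(z,r^-(z))$ define a holomorphic function $\hat F$ on $\{d<r^-\}$.

If $|\lambda|>\sup|F|$, then $1/(\lambda-F)\in\cA(\Omega^-)$ extends to the same balls. So the extensions of $F$ are bounded by $\sup|F|$. The same applies to all derivatives of $F$. Taylor's formula at a nearest point of $\overline{\Omega^-}$ now gives
\[
|\hat F-F_0|+|\nabla(\hat F-F_0)|\le C_jd^j\qquad\text{for every }j.
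\]
Let $\kappa$ be a smooth function equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. Put
\[
\tilde F=F_0+\kappa(d/r^-)(\hat F-F_0)\quad\text{on }\{d<r^-\},\qquad \tilde F=F_0\quad\text{elsewhere}.
\]
The gradient of $\kappa(d/r^-)$ is $O(1/d)$, and $\db F_0$ is flat on $\overline{\Omega^-}$. Hence $\tilde F$ is Lipschitz on $\Omega_0$ and equals $\hat F$ on $U^-$. The form $\omega=\db\tilde F$ is supported in $W$, and
\begin{equation}\label{e:flat}
|\omega|\le C_j\,d(\cdot,M)^j\qquad\text{for every }j.
\end{equation}

\medskip
\emph{Step 2: the weights.} We work on $\pi^{-1}(G)$, and regard functions on $G$ as functions there. Put $h=1$ in case (a) and $h=\zeta_1$ in case (b). In case (a) let $N=1$. Define
\[
\Psi=u+\psi,\qquad \Theta=\max\bigl(u+N\log|h|-C,\ |z'|^2-t_3^2\bigr),
\]
\[
\cU=\{\Psi>0\},\qquad E=\{\Theta\le0\}.
\]
By \eqref{e:delta} and the hypothesis, we can choose $C$ so that the part of $W^*$ over $G\cap\overline D$ lies in the closed set $E$. The functions $\Psi^+=\max(\Psi,0)$ and $\Theta^+=\max(\Theta,0)$ are continuous. They are plurisubharmonic on each slice $R_s=\pi^{-1}(G\cap\{z''=s\})$, which is a Stein surface.

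Let $\omega_D$ equal $\pi^*\omega$ on $\sigma(U^+\cap D)$ and zero elsewhere. Since $W^*$ is closed, $\omega_D$ is $\db$-closed off the part of $W^*$ over $\partial D$. On that part $e^\Psi\le1/2$, by \eqref{e:bdry} and \eqref{e:delta}. Let $\chi=\chi_0(e^\Psi)$, where $\chi_0$ is smooth, vanishes on $[0,2/3]$ and equals $1$ on $[1,\infty)$. Put
\[
\alpha=\chi\,\omega_D,\qquad\theta=\db\alpha=\db\chi\wedge\omega_D .
\]
Both forms are supported in $W^*\cap E$, and $\theta$ vanishes on $\cU$. On $W^*$ we have $e^\Psi\le C/d(\cdot,M)$ and $|\nabla\chi|\le C/d(\cdot,M)^2$. So $\alpha$ and $\theta$ also satisfy \eqref{e:flat}.

\medskip
\emph{Step 3: solution along the slices.} We use H\"ormander's theorem in the following form \cite[Ch.~VIII, \S6]{De}. Let $\varphi$ be plurisubharmonic on $R_s$. Then every $\db$-closed form of type $(2,1)$ or $(2,2)$ in $L^2(e^{-\varphi})$ is $\db$ of a form whose norm is at most $C$ times as large. The constant is independent of $\varphi$ and $s$, because $|z'|\le1$.

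For $l\ge j\ge1$, let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the norms for the weights
\[
\varphi_1=l\Theta^++j\Psi^+,\qquad\varphi_2=l\Theta^++l\Psi^+\ge\varphi_1 .
\]
Let $\xi$ be a smooth $(2,1)$-form with compact support in $\cU\cap R_s$. Solve first $\db\xi_1=\db\xi$ and then $\db\beta=\xi-\xi_1$, with
\[
\|\xi_1\|_1\le C\|\db\xi\|_1,\qquad\|\beta\|_2\le C(\|\xi\|_2+\|\xi_1\|_1).
\]
For almost every $s$,
\[
\int_{R_s}\alpha\wedge\db\beta=\int_{R_s}\theta\wedge\beta .
\]
To see this, multiply $\alpha$ by a cut-off which vanishes where $d(\cdot,M)\le\epsilon$, equals $1$ where $d(\cdot,M)\ge2\epsilon$, and has gradient $O(1/\epsilon)$. The product has compact support in $R_s$, so we may integrate by parts. The error terms tend to zero with $\epsilon$, by \eqref{e:flat} and the bound $e^{\varphi_2}\le C_l\,d(\cdot,M)^{-l}$ on the support of $\alpha$. This is where flatness to infinite order is essential.

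The norm of $\alpha$ in $L^2(e^{\varphi_1})$ is bounded independently of $l$ and $s$, since $\Theta^+=0$ on its support. The same is true of the norm of $\theta$ in $L^2(e^{\varphi_2})$, since $\varphi_2=0$ on its support. Therefore
\[
\Bigl|\int_{R_s}\alpha\wedge\xi\Bigr|
=\Bigl|\int_{R_s}\alpha\wedge\xi_1+\int_{R_s}\theta\wedge\beta\Bigr|
\le C_j\bigl(\|\db\xi\|_1+\|\xi\|_2\bigr).
\]
As $l\to\infty$ we have $\|\xi\|_2\to0$, and we obtain
\[
\Bigl|\int_{R_s}\alpha\wedge\xi\Bigr|^2\le C_j\int_{R_s\cap E}|\db\xi|^2e^{-j\Psi}.
\]
Now let $\xi$ depend on $s$, with compact support in $\cU$, and integrate in $s$. The Hahn--Banach and Riesz theorems give $v_j\in L^2(\cU,e^{j\Psi})$, vanishing off $E$, such that
\begin{equation}\label{e:slice}
\partial v_j/\partial\bar z_i=\alpha_i\quad\text{on }\cU,\qquad i=1,2,
\end{equation}
where $\alpha=\sum\alpha_i\,d\bar z_i$.

\medskip
\emph{Step 4: the full equation.} We show first that no component $\mathcal V$ of $\cU\cap R_s$ is contained in $E$. Suppose otherwise. Choose a closed complex curve $\Gamma$ in $G\cap\{z''=s\}$ which meets $\pi(\mathcal V)$ and on which $h$ is a nonzero constant. Over $\Gamma$, the function $\delta$ has a positive lower bound on $\mathcal V$.

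For $z\in\Gamma$ put $g(z)=\sup\Psi(\mathcal V\cap\pi^{-1}(z))$, with $g(z)=0$ if this fibre is empty. The function equal to $\Psi$ on $\mathcal V$ and to $0$ elsewhere is continuous and plurisubharmonic on $R_s$. By the lower bound on $\delta$, the function $g$ is locally the supremum of a bounded, uniformly Lipschitz family of subharmonic functions, one for each sheet. So $g$ is subharmonic. It vanishes for $|z'|>t_3$, and hence identically. This is a contradiction.

If a distribution on $\cU$ is holomorphic in $z'$, then its support is a union of components of slices of $\cU$. This follows by testing it against functions of $z''$ and applying the identity theorem. Such a distribution therefore vanishes if it is supported in $E$.

By \eqref{e:slice} and $\db\alpha=0$ on $\cU$, this applies to $v_j-v_1$, and to $\partial v_1/\partial\bar z_i-\alpha_i$ for $i\ge3$. Thus $v=v_1$ satisfies
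\begin{equation}\label{e:v}
\db v=\omega_D\ \text{ on }\cU,\qquad v=0\ \text{ off }E,\qquad
\int_{\cU}|v|^2e^{j\Psi}<\infty\ \text{ for every }j.
\end{equation}

\medskip
\emph{Step 5: $v$ vanishes on an open set.} Put $\eta_1=\eta^a/2$ and $\eta_2=\eta_1^a$. Then $\eta_2\ge\eta^b$ if $\eta\le1/2$. Write $B_0=B(q,\eta)$ and $B_i=B(q,\eta_i)$ for $i=1,2$. By Lemma~\ref{l:conn}, the set $\sigma(\Omega^+\cap B(q,\eta^a))$ lies in one component $R_0$ of $\pi^{-1}(B_0)$. Likewise $\sigma(\Omega^+\cap B_2)$ lies in one component $R_1\subset R_0$ of $\pi^{-1}(B_1)$.

If $R_0\to B_0$ or $R_1\to B_1$ is bijective, then $r^+(q)\ge\eta_2$, and the lemma is proved. Assume that neither map is bijective. This assumption does not involve $F$. It implies that $\delta\le2\eta$ on $R_0$, since otherwise $B_0$ would lift to $R_0$. Hence $e^\Psi\ge3/2$ on $R_0$, and $R_0\subset\cU$. Note that $v$ is holomorphic on $R_0\setminus W^*$.

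We claim that $v$ vanishes on a nonempty open subset of $R_1\setminus W^*$. This is clear if $R_1\not\subset E$. Suppose that $R_1\subset E$, so that $\delta\ge c|h|^N$ on $R_1$. In case (a) this makes $R_1$ a covering of the ball $B_1$, which has been excluded.

In case (b), let $A=B_1\cap\{\zeta_1=0\}$. For $\eta_0$ small, the pair $(B_1,A)$ is diffeomorphic to a ball and its intersection with a linear subspace of codimension two. The set $R_1\setminus\pi^{-1}(A)$ is a connected covering of $B_1\setminus A$, whose fundamental group is $\mathbb Z$.

Suppose that $R_1$ has a point over $A$. Then a generator of this group lifts to a loop, so the covering is trivial. Thus $R_1$ is a pseudoconvex domain $B_1\setminus A_0$, where $A_0\subsetneq A$ is closed. The continuity principle, applied to the discs on which $\zeta_2$ and $z''$ are constant, shows that $A_0$ is open in $A$. Hence $A_0$ is empty, which has been excluded.

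So $R_1$ has no point over $A$. Choose $z_0\in A$ with $\Im\zeta_2\ne0$. Then $z_0\notin X$. If $z_0\in W$, then $\sigma(z_0)$ lies in a component of $\pi^{-1}(B_1)$ other than $R_1$. In any case, $R_1$ misses $W^*$ over a neighbourhood of $z_0$. Over this neighbourhood $v$ is holomorphic on $R_1$, and $\delta\le d(\cdot,A)$. Since $e^\Psi\ge3\eta/\delta$, the mean value inequality on lifted balls of radius $d(\cdot,A)/2$ and \eqref{e:v} give $|v|\le C_j|\zeta_1|^j$ for every $j$.

Lift the punctured $\zeta_1$-discs near $z_0$ to $R_1$ by setting $\zeta_1=e^\lambda$. Then $v$ becomes a holomorphic function on a left half-plane, bounded by $C_je^{j\Re\lambda}$ for every $j$. By the Phragm\'en--Lindel\"of principle it vanishes. This proves the claim.

\medskip
\emph{Step 6: gluing.} By Step 5, $v$ vanishes on a component of $R_1\setminus W^*$. This component is either all of $R_1$ or has a boundary point in $W^*$. In both cases it meets the open set $\sigma(U^+)$. Hence $v\circ\sigma$ vanishes near some point of $U^+\cap U^-\cap B_1$.

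For $z\in U^\pm\cap B_1$, the segment from $z$ to a nearest point of $\overline{\Omega^\pm}$ lies in $B(q,\eta^a)$. It also lies in $U^\pm$, because $r^\pm$ is $1$-Lipschitz. By Lemma~\ref{l:conn}, the set $U^\pm\cap B_1$ therefore lies in one component $V^\pm$ of $U^\pm\cap B_0$, and $\sigma(V^+)\subset R_0$.

The set $X\cap B_0$ is empty in case (a), and lies in a submanifold of codimension three in case (b). So $B_0\setminus X$ is simply connected. The Mayer--Vietoris sequence of its cover by $U^\pm\cap B_0$ shows that $V^+\cap V^-$ is connected. The function $v\circ\sigma$ is holomorphic on $V^+\cap V^-$, and hence vanishes there identically.

The holomorphic functions $\tilde F-v\circ\sigma$ on $U^+\cap B_1$ and $\tilde F$ on $U^-\cap B_1$ therefore glue to a holomorphic function on $B_1\setminus X$. It extends to $B_1$, because $X\cap B_1$ has zero $(2n-2)$-dimensional measure. It equals $F$ on $\Omega^-\cap B_1$. As $F\in\cA(\Omega^-)$ was arbitrary, $r^-(q)\ge\eta_1\ge\eta^b$. \qed

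\section{Examples}\label{s:ex}

When one side contains a punctured complex curve through $p$, extension is elementary. The following is a form of Sibony's observation.

\begin{prop}\label{p:curve}
Let $\gamma$ be a holomorphic map on a neighbourhood of the closed unit disc $\overline\Delta$, with $\gamma(0)=p$ and $\gamma(\overline\Delta\setminus\{0\})\subset\Omega^+$. Then every $F\in\cA(\Omega^+)$ extends holomorphically to a neighbourhood of $p$.
\end{prop}

\begin{proof}
Each derivative of $F$, composed with $\gamma$, is bounded and holomorphic on the punctured disc. By the maximum principle, the Cauchy estimates for $F$ on $\gamma(\partial\Delta)$ hold at $\gamma(\lambda)$ for all $\lambda\ne0$. So the Taylor series of $F$ at $\gamma(\lambda)$ converges on a ball whose radius is independent of $\lambda$. Let $\lambda\to0$ and use local connectedness of $\Omega^+$.
\end{proof}

\subsection{Finite smoothness}
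The cone
\[
\Re\bigl(\tfrac12z_1^2+\tfrac13z_2^2\bigr)+|z_1|^2-|z_2|^2=0
\]
from \cite{CS1} contains no complex curve, and has proper two-sided support by the coordinate axes. By \cite[Theorem~2]{CS2}, it carries non-extendable CR functions of class $\mathcal C^m$ at the origin for every finite $m$.

On the complexified plane $\rho_{\bar z_1}=\rho_{\bar z_2}=0$, the defining function $\rho$ equals $-\frac34z_1^2-\frac43z_2^2$. So Proposition~\ref{p:compare} applies. By Theorem~\ref{t:ext}, every CR function of class $\mathcal C^\infty$ on this cone, in the sense of \cite{CS2}, extends to a full neighbourhood of the origin.

\subsection{A reducible dividing hypersurface}
The cone $|z_1|=|z_2|$ is non-minimal at the origin, and is divided by the reducible curve $z_1^2=z_2^2$. Each side contains a punctured coordinate axis. By Proposition~\ref{p:curve} and \S\ref{s:jump}, all Whitney CR germs at the origin extend to a full neighbourhood.

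\subsection{Quadratic cones}
Let $M=\{\Re Q+H=0\}$, where $Q$ is a holomorphic quadratic form and $H$ is a Hermitian form. Suppose that $M$ is a subanalytic hypersurface whose sides are $\{\pm(\Re Q+H)>0\}$.

If $|H(v)|>|Q(v)|$ for some $v$, then the punctured line through $v$ lies in one side. By Proposition~\ref{p:curve}, all Whitney CR germs at the origin extend to the other side. If $|H|\le|Q|$ everywhere, then $Q$ omits $(-\infty,0]$ on $\Omega^+$ and $[0,\infty)$ on $\Omega^-$, so Theorem~\ref{t:non} applies with $\phi=Q$. Thus a non-extendable Whitney CR germ exists at the origin if and only if $|H|\le|Q|$. In particular, for these cones the hypothesis of Theorem~\ref{t:non} is necessary as well as sufficient.

\end{document}
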